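\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\DeclareMathOperator{\supp}{supp}

\newcommand{\Uqg}{\mathcal{U}_{q}(\mathfrak{g})}
\newcommand{\Uqb}{\mathcal{U}_{q}(\mathfrak{b})}
\newcommand{\Uqbp}{\mathcal{U}_{q}^{\geq 0}(\mathfrak{b})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\boldsymbol{\Psi}}
\newcommand{\bF}{\boldsymbol{\Phi}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tchi}{\tilde{\chi}_{q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
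\newcommand{\op}{\mathrm{op}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_{2}}

\numberwithin{equation}{section}
\title{Asymptotical standard modules of quantum affine algebras in all untwisted types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any untwisted quantum affine algebra, we attach a standard module to every simple module in the category $\cO$ of the Borel subalgebra. It is a projective limit of highest $\ell$-weight modules, and its $q$-character is computed by a limit of $q$-characters of finite-dimensional standard modules. We prove in all untwisted types Bittmann's conjecture on the realization of these limits, previously treated for $\slh$. We then decompose the $q$-characters of our modules into simple ones. Each coefficient is a composition multiplicity and equals an explicit finite-dimensional decomposition number. In simply laced types it is therefore the dimension of an intersection cohomology stalk.
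\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\Uqg$ be an untwisted quantum affine algebra, with $q$ not a root of unity. The Grothendieck ring of its finite-dimensional representations has two bases indexed by the dominant monomials $m$. One consists of the simple modules $L(m)$. The other consists of the standard modules $M(m)$, which are ordered tensor products of fundamental representations. They are related by a formula
\begin{equation}\label{KL}
[M(m)]=[L(m)]+\sum_{m'<m}P_{m',m}[L(m')],\qquad P_{m',m}\in\N .
\end{equation}
In simply laced types, Nakajima \cite{Na1,Na2} expressed $P_{m',m}$ through the intersection cohomology of graded quiver varieties. This gives an algorithm of Kazhdan--Lusztig type for the $q$-characters \cite{FR} of the simple modules. Hernandez \cite{H1} formulated the algorithm in all types, and it is now known to be correct in types $B$ \cite{FHOO} and $C$ \cite{FQ}.

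The Borel subalgebra $\Uqb$ has a much larger category of representations, the category $\cO$ of Hernandez and Jimbo \cite{HJ}. Its simple objects $L(\bP)$ are indexed by the rational $\ell$-weights $\bP$. In \cite{Bi}, Bittmann raised the problem of extending the standard modules and formula (\ref{KL}) to this category. For a \emph{negative} $\ell$-weight $\bP$, she showed that the normalized $q$-characters of certain standard modules $S_N$ tend to a series $\chi^\infty_{\bP}$. She conjectured that this series comes from a $\Uqb$-module containing a copy of every $S_N$ for the action of the positive part $\Uqb^+$. For $\mathfrak g=\slh$ and $L(\bP)$ in the subcategory $\cO^-_{\Z}$, she built a module by induction from an infinite tensor product, and wrote its $q$-character as a sum of simple $q$-characters. She also asked whether the coefficients are dimensions. Her proofs use a PBW basis and the factorization of simple modules for $\slh$. To our knowledge, the other types had remained open.

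Since then, the simple modules of $\cO$ have been described by Negu\c{t} \cite{Ne1,Ne2} with shuffle algebras. Hernandez and Negu\c{t} \cite{HN} compared them with the simple modules of shifted quantum affine algebras, which are studied through quiver Hecke algebras in \cite{VV2}. For shifted Yangians, Hernandez and Zhang \cite{HZ} call standard certain tensor products of prefundamental modules. Those have finite-dimensional weight spaces, and do not realize the limits $\chi^\infty_{\bP}$.

Here we treat Bittmann's problem for every untwisted $\mathfrak g$ and every rational $\ell$-weight, negative or not.
\begin{itemize}
\item We construct a standard module $M(\bP)$ with simple head $L(\bP)$, and a costandard module with simple socle $L(\bP)$. Their normalized $q$-character is $\chi^{\br}\chi^\infty_{\bP}$, where $\chi^{\br}$ depends only on the degree of $\bP$ and equals $1$ for negative $\bP$ (Theorem \ref{thmM}).
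\item For negative $\bP$, the module $M(\bP)$ is the completion of an infinite tensor product of fundamental representations (Theorem \ref{thmT}), and Bittmann's conjecture holds (Theorem \ref{thmconj}).
\item Formula (\ref{KL}) holds for every $M(\bP)$, and each of its coefficients is one of the finite-dimensional numbers $P_{m',m}$ (Theorem \ref{thmdec}). Hence the Kazhdan--Lusztig algorithm extends to the whole category $\cO$ in every type where it is known in finite dimension (Corollary \ref{corKL}).
\end{itemize}
Two statements appear in the second item because two sequences are called $S_N$ in \cite{Bi}, one in the conjecture and one in the proof for $\slh$. We treat both.

The main idea is the following. Suppose that we only look at the monomials in a given set of variables $A_{i,a}^{-1}$, and that $\bF$ has no zero or pole at the corresponding points. Then $L(\bF)$ behaves like an invertible object, with inverse $L(\bF^{-1})$. So the module $M(m)\otimes L(\bP m^{-1})$, whose top $\ell$-weight is exactly $\bP$, looks like $M(m)$ in a range that grows with $m$. The submodules generated by the top vectors form a projective system, and $M(\bP)$ is its limit. The use of inductive and projective limits in this subject goes back to \cite{HJ}, where they are applied to Kirillov--Reshetikhin modules.

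Section \ref{secback} collects the results that we use. In Section \ref{seclim} we define $\chi^\infty_{\bP}$ for all rational $\bP$ and recall the conjecture. The modules are constructed, and the conjecture is proved, in Section \ref{secmod}. The decomposition formula is the subject of Section \ref{secdec}.

\section{Background}\label{secback}

\subsection{The algebras}

Our conventions are those of \cite{HJ,Bi}. Let $I$ be the set of nodes of the finite Dynkin diagram underlying $\mathfrak g$, and $B_{ij}=d_iC_{ij}$ ($i,j\in I$) the symmetrized Cartan matrix. We write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, $Q^+=\bigoplus\N\alpha_i$ and $P_{\mathbb Q}=\bigoplus\mathbb Q\omega_i$. We fix $q=e^h\in\CC^\times$, not a root of unity, and put $q_i=q^{d_i}$.

The algebra $\Uqg$ is taken with trivial central charge. Its Hopf subalgebra $\Uqb$ is generated by the $e_i,k_i^{\pm1}$ for $i\in I\sqcup\{0\}$, with
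\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad \Delta(k_i)=k_i\otimes k_i .
\]
The algebra $\Uqg$ is generated by the Drinfeld generators $x^\pm_{i,m}$ and $k_i^{\pm1}$ ($i\in I$, $m\in\Z$), where $x^+_{i,0}=e_i$. The subalgebra $\Uqb$ contains the $x^+_{i,m}$ for $m\geq0$, the $x^-_{i,m}$ for $m\geq1$, and the coefficients of
\[
\phi_i(z)=\sum_{m\geq0}\phi^+_{i,m}z^m=k_i\exp\Big((q_i-q_i^{-1})\sum_{r>0}h_{i,r}z^r\Big).
\]
The $x^+_{i,m}$ with $m\geq0$ generate $\Uqb^+$. Together with the $k_i^{\pm1}$ and the $\phi^+_{i,m}$ they generate $\Uqbp$. For $m\in\Z$ and $r\geq1$ one has
\begin{equation}\label{rel}
[h_{i,1},x^\pm_{i,m}]=\pm(q_i+q_i^{-1})x^\pm_{i,m+1},\qquad
[x^+_{i,0},x^-_{i,r}]=\frac{\phi^+_{i,r}}{q_i-q_i^{-1}} .
\end{equation}
With respect to the grading by the root lattice, \cite[Proposition 7.1]{Da} gives
\begin{equation}\label{cop}
\Delta(h_{i,r})\in h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\beta\in Q^+\setminus\{0\}}\Uqb_{-\beta}\otimes\Uqb_\beta .
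\end{equation}

\subsection{The category $\cO$ and its $q$-characters}

A \emph{rational $\ell$-weight} is a family $\bP=(\Psi_i(z))_{i\in I}$ of rational functions with $\Psi_i(0)\in q^{\mathbb Q}$. The constant $\ell$-weight $(q_i^{\omega(\alpha_i^\vee)})_{i}$ is written $[\omega]$, for $\omega\in P_{\mathbb Q}$. The $\ell$-weight spaces $V_{\bP}$ of a $\Uqb$-module $V$ are the joint generalized eigenspaces of the $\phi^+_{i,m}$. When they are finite-dimensional we put $\chi_q(V)=\sum\dim(V_{\bP})[\bP]$.

The category $\cO$ consists of the sums of finite-dimensional weight spaces whose weights lie in finitely many cones $\lambda-Q^+$. It is monoidal, $\chi_q$ is additive and multiplicative on it, and its simple objects are the simple highest $\ell$-weight modules $L(\bP)$ with $\bP$ rational \cite{HJ}. Each $V$ in $\cO$ has finite multiplicities $[V:L(\bP)]$, additive in exact sequences, and $\chi_q(V)=\sum[V:L(\bP)]\chi_q(L(\bP))$ \cite[Section 3.2]{HL}.

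\begin{lemme}\label{lemtop}
Let $V,W$ be in $\cO$. Let $\eta\in W$ be a non-zero vector whose weight is maximal in $W$, such that $\phi_i(z)\eta=\Phi_i(z)\eta$ for all $i$. Then for $x\in V$ and $m\geq 0$,
\[
x^+_{i,m}(x\otimes\eta)=(x^+_{i,m}x)\otimes\eta,\qquad
\phi_i(z)(x\otimes\eta)=\Phi_i(z)\,(\phi_i(z)x)\otimes\eta .
\]
\end{lemme}

\begin{proof}
The second formula follows from (\ref{cop}). The first one follows from the expression of $\Delta(e_i)$ when $m=0$, and then from (\ref{rel}) by induction on $m$.
\end{proof}

Put $\Sigma=I\times\CC^\times$. For $D\subset\Sigma$ put $\widehat D=D\sqcup(I\times\{0\})$, so that $\widehat\Sigma=I\times\CC$. For a set $E$, let $\N^{(E)}$ be the set of finitely supported maps $E\to\N$, ordered pointwise, and let $\varepsilon_p$ be the indicator function of $p\in E$.

For $p=(i,a)\in\Sigma$, let $p^\pm=(i,aq_i^{\pm2})$. Let $\bP_p=\bP_{i,a}$ be the $\ell$-weight with $i$-th component $1-az$ and other components $1$. We set
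\[
Y_{i,a}=[\omega_i]\,\bP_{i,aq_i^{-1}}\bP_{i,aq_i}^{-1},\qquad
y_p=Y_{i,aq_i^{-1}}=[\omega_i]\,\bP_{p^-}\bP_p^{-1}.
\]
The \emph{fundamental representations} are the $V_{i,a}=L(Y_{i,a})$, and we also write $F_p=L(y_p)$. The \emph{prefundamental representations} are the $L_p^\pm=L(\bP_p^{\pm1})$. A rational $\ell$-weight factors uniquely as
\begin{equation}\label{fact}
\bP=[\omega]\prod_{p\in\Sigma}\bP_p^{\,n_{\bP}(p)},
\end{equation}
with $n_{\bP}:\Sigma\to\Z$ finitely supported. Its \emph{degree} is $(\deg\Psi_i)_{i\in I}\in\Z^I$.

For $p=(i,a)\in\widehat\Sigma$, let
\[
A_p=A_{i,a}=\Big(q^{B_{ij}}\frac{1-aq^{-B_{ij}}z}{1-aq^{B_{ij}}z}\Big)_{j\in I}.
\]
For $a\neq0$ this is the usual monomial of \cite{FR}, while $A_{i,0}=[\alpha_i]$. The $A_p$ and the $y_p$ have degree $0$. We write $A^{-v}=\prod A_p^{-v(p)}$ and $y^w=\prod y_p^{w(p)}$.

The $A_p$, $p\in\widehat\Sigma$, are multiplicatively independent. Indeed, suppose $\prod A_p^{v(p)}=1$ with integer exponents. For $c\in\CC^\times$ put $v_i(t)=\sum_kv(i,cq^k)t^k$. Then $\sum_i(t^{B_{ij}}-t^{-B_{ij}})v_i(t)=0$ for all $j$. The matrix of this system, divided by $t-t^{-1}$, takes the invertible value $B$ at $t=1$. So $v$ vanishes on $\Sigma$, and then on $I\times\{0\}$ by independence of the $\alpha_i$.

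Let $\mathcal R$ be the ring of all formal sums $\sum c_vA^{-v}$ with $v\in\N^{(\widehat\Sigma)}$ and $c_v\in\Z$. Limits and inequalities in $\mathcal R$ are taken coefficient by coefficient. For $E\subset\widehat\Sigma$, let $f\mapsto f|_E$ be the operation which keeps only the terms with $v\in\N^{(E)}$. It is a ring morphism and preserves inequalities.

\subsection{Pointed modules}

\begin{defi}
A module $V$ in $\cO$ is \emph{bounded by $\bP$} if its $\ell$-weights are of the form $\bP A^{-v}$ with $v\in\N^{(\widehat\Sigma)}$. We then put
\[
V[v]=V_{\bP A^{-v}},\qquad \tchi(V)=\sum_v\dim V[v]\,A^{-v}\in\mathcal R .
\]
It is \emph{pointed}, of top $\ell$-weight $\bP$, if moreover $V[0]$ is a line with a chosen generator $\xi$, the \emph{top vector}. A morphism is \emph{pointed} if it sends top vector to top vector.
\end{defi}

A tensor product of pointed modules is pointed, and $\tchi$ is multiplicative. For $V$ pointed, let $V^\sharp$ be the submodule generated by $\xi$. Submodules are graded by weights, so there is a largest submodule of $V$ not containing $\xi$. Let $V^\flat$ be the quotient of $V$ by it. Every non-zero submodule of $V^\flat$ contains $\xi$. As $\xi$ is a highest $\ell$-weight vector, there are pointed morphisms
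\begin{equation}\label{headsoc}
V^\sharp\twoheadrightarrow L(\bP)\hookrightarrow V^\flat .
\end{equation}

Let $f:V\to W$ be pointed. A submodule of $V$ contains the top vector if and only if its image does. Hence $f$ induces an injection $V^\flat\to W^\flat$, which is bijective if $f$ is surjective. Moreover, $f$ is the only pointed morphism $V\to W$ if $V=V^\sharp$ or $W=W^\flat$.

We use two known results on $q$-characters.

\begin{theo}\label{thmknown}
Let $p\in\Sigma$. The modules $F_p$ and $L_p^\pm$ are pointed.
\begin{enumerate}
\item[(i)] \textup{(\cite{FM}, \cite[Lemma 4.4]{H2}, \cite[Theorem 6.1]{HJ})} The series $\tchi(F_p)$ and $\tchi(L^-_p)$ involve none of the $A_{i,0}$. Each of them is the sum of $1+A_p^{-1}$ and of monomials of degree at least $2$ divisible by $A_p^{-1}$.
\item[(ii)] \textup{(\cite[Theorem 4.1]{FH})} The series $\tchi(L_p^+)$ involves only the $A_{i,0}$.
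\end{enumerate}
\end{theo}

The module $L([\omega])$ is one-dimensional. So (\ref{fact}) and (\ref{headsoc}) show that every $L(\bP)$ is pointed and that
\begin{equation}\label{bound}
\tchi(L(\bP))\leq\prod_{n_{\bP}(p)>0}\tchi(L^+_p)^{n_{\bP}(p)}\prod_{n_{\bP}(p)<0}\tchi(L^-_p)^{-n_{\bP}(p)} .
\end{equation}

\begin{theo}[{\cite[Theorem 1.3]{Ne1}, see also \cite[Section 1.1]{HN}}]\label{thmNeg}
For each $\br\in\Z^I$ there is a series $\chi^{\br}\in\N[[A_{i,0}^{-1}]]_{i\in I}$, with constant term $1$, such that every rational $\ell$-weight $\bP$ of degree $\br$ satisfies
\[
\tchi(L(\bP))=\chi^{\br}\cdot\big(\tchi(L(\bP))|_\Sigma\big).
\]
\end{theo}

The series $\chi^{\br}$ is computed in \cite{Ne2}. Theorem \ref{thmNeg} is not needed for negative $\ell$-weights (Remark \ref{remneg}).

Finally, a module $V$ bounded by $\bP$ satisfies
\begin{equation}\label{triang}
\tchi(V)|_E=\sum_{v\in\N^{(E)}}[V:L(\bP A^{-v})]\;A^{-v}\,\tchi(L(\bP A^{-v}))|_E
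\end{equation}
for all $E\subset\widehat\Sigma$. Each $\tchi(L(\bP A^{-v}))$ has constant term $1$. By induction on $v$, the coefficients of such an expansion are determined by its left-hand side.

\section{Limits of $q$-characters}\label{seclim}

\subsection{Finite-dimensional standard modules}

A product $V_{i_1,a_1}\otimes\cdots\otimes V_{i_n,a_n}$ is \emph{in standard order} if $a_l/a_k$ is not a positive integer power of $q$ whenever $k<l$.

\begin{theo}[\cite{C,K,VV1}]\label{thmcyc}
A product $V$ in standard order satisfies $V=V^\sharp$. The product $V'$ of the same factors in the reverse order satisfies $V'=V'^{\,\flat}$.
\end{theo}

The references state this over $\Uqg$. It carries over to $\Uqb$, because a finite-dimensional $\Uqg$-module $V$ has the same submodules over both algebras (compare \cite[Proposition 3.5]{HJ}). To see this, fix $i$ and a sign, and let $H\subset\mathrm{End}(V)$ be the span of the $x^\pm_{i,m}$, $m\in\Z$. By (\ref{rel}), there is an endomorphism of $H$ sending each $x^\pm_{i,m}$ to $x^\pm_{i,m+1}$. It is surjective, so it is invertible and its inverse is a polynomial in it. Thus $H$ is spanned by the $x^\pm_{i,m}$ with $m\geq1$.

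For $w\in\N^{(\Sigma)}$, let $S(w)$ be the tensor product in standard order in which each $F_p$ occurs $w(p)$ times. This is the standard module $M(y^w)$. Let $S^\op(w)$ be the product in the reverse order. The next lemma is the usual construction of normalized $R$-matrices. It also shows that these modules do not depend on the chosen standard order.

\begin{lemme}\label{lemR}
Let $V$ be the tensor product of the factors of $S(w)$ in any order. There are pointed morphisms $S(w)\to V\to S^\op(w)$.
\end{lemme}

\begin{proof}
Write $S(w)=V_1\otimes\cdots\otimes V_n$. For $k<l$, Theorem \ref{thmcyc} and (\ref{headsoc}) give a pointed morphism $V_k\otimes V_l\to V_l\otimes V_k$. By exchanging adjacent indices that are in increasing order, one can pass from $(1,\dots,n)$ to any permutation, and from any permutation to $(n,\dots,1)$.
\end{proof}

\subsection{The limit attached to a rational $\ell$-weight}

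We first write an arbitrary rational $\ell$-weight $\bP$ as a possibly infinite dominant monomial. Call \emph{line} an orbit of $p\mapsto p^+$ in $\Sigma$. For $w\in\N^{(\Sigma)}$ we have $n_{y^w}(p)=w(p^+)-w(p)$. On each line, the equation
\begin{equation}\label{profile}
n_{\bP}(p)=u(p^+)-u(p)
\end{equation}
has an integer solution $u$, unique up to a constant. This solution takes finitely many values.

\begin{defi}
The \emph{profile} of $\bP$ is the solution $u=u_{\bP}:\Sigma\to\N$ of (\ref{profile}) whose minimum on each line is $0$. We denote by $\cW(\bP)$ the directed set of all $w\in\N^{(\Sigma)}$ with $w\leq u$. Given a finite set $D\subset\Sigma$, we say that $w\in\cW(\bP)$ is \emph{adapted to $D$} if $w(p)=u(p)$ and $w(p^+)=u(p^+)$ for all $p\in D$.
\end{defi}

All large enough elements of $\cW(\bP)$ are adapted to a given $D$.

\begin{ex}
The profile of $y^w$ is $w$. The profile of $\bP_{i,a}^{-1}$ is the indicator function of $\{(i,aq_i^{-2k})\mid k\geq0\}$. That of $\bP_{i,a}$ is the indicator function of $\{(i,aq_i^{2k})\mid k\geq1\}$.
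\end{ex}

By Theorem \ref{thmknown}, $\tchi(F_p)|_D=1$ if $p\notin D$. Hence the product
\[
\chi^\infty_{\bP}=\prod_{p\in\Sigma}\tchi(F_p)^{u(p)}=\lim_{w\in\cW(\bP)}\tchi(S(w))
\]
converges in $\mathcal R$, and
\begin{equation}\label{stab}
\chi^\infty_{\bP}|_D=\tchi(S(w))|_D\qquad\text{if $w$ is adapted to $D$.}
\end{equation}
This is the argument of \cite[Theorem 2.2.1]{Bi}.

\subsection{Bittmann's conjecture}\label{secconj}

Following \cite{HL}, an $\ell$-weight is \emph{negative} if it can be written
\begin{equation}\label{neg}
\bP=[\omega]\,y^{w_0}\prod_{l=1}^s\bP_{j_l,b_l}^{-1},\qquad w_0\in\N^{(\Sigma)} .
\end{equation}
Given such an expression and $N\geq0$, put
\[
w_N=w_0+\sum_{l=1}^s\sum_{k=0}^{N-1}\varepsilon_{(j_l,\,b_lq_{j_l}^{-2k})},\qquad S_N=S(w_N),\qquad \bF_N=\bP y^{-w_N}.
\]
Up to a constant factor, $\bF_N$ is the product of the $s$ terms $\bP^{-1}_{j_l,\,b_lq_{j_l}^{-2N}}$.

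The pointwise limit of the $w_N$ is non-negative, satisfies (\ref{profile}), and vanishes somewhere on each line. So it is the profile of $\bP$, and $(w_N)$ is cofinal in $\cW(\bP)$. In particular $\chi^\infty_{\bP}=\lim\tchi(S_N)$ is the series defined in \cite[Section 2.2]{Bi}. It also follows that $\bP y^{-w}$ is negative for all $w\in\cW(\bP)$, since it equals $y^{w_N-w}\bF_N$ for large $N$.

\begin{conj}[{\cite[Conjecture 1]{Bi}}]
Let $\bP$ be negative. There is a $\Uqb$-module with the following properties.
\begin{enumerate}
\item[(a)] Its $\ell$-weight spaces are finite-dimensional and its $q$-character is $[\bP]\chi^\infty_{\bP}$.
\item[(b)] The sum of its $\ell$-weight spaces is stable under $\Uqbp$, and has a $\Uqb^+$-submodule isomorphic to $S_N$ for each $N\geq0$.
\end{enumerate}
\end{conj}

In the proof for $\slh$ \cite[Theorem 3.2.1]{Bi}, property (b) is checked for the initial segments of an infinite tensor product. These are the above $S_N$ when $\bP=\bP_{i,a}^{-1}$. They are not in general, since $S_{N+1}$ may be obtained by inserting factors in the middle of $S_N$.

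\section{Asymptotical standard modules in all types}\label{secmod}

\subsection{A locality lemma}

\begin{lemme}\label{lemloc}
Let $D\subset\Sigma$, and let $\bF$ be a rational $\ell$-weight such that $n_{\bF}$ vanishes on $D$.
\begin{enumerate}
\item[(i)] $\tchi(L(\bF^{\pm1}))|_D=1$.
\item[(ii)] $\tchi(L(\bP\bF))|_D=\tchi(L(\bP))|_D$ for every rational $\bP$.
\item[(iii)] Let $V$ be pointed and $X=V\otimes L(\bF)$. If $V=V^\sharp$, then $\tchi(X^\sharp)|_D=\tchi(X)|_D$. If $V=V^\flat$, then $\tchi(X^\flat)|_D=\tchi(X)|_D$.
\end{enumerate}
\end{lemme}

\begin{proof}
(i) This follows from (\ref{bound}) and Theorem \ref{thmknown}.

(ii) The module $L(\bP\bF)$ is a subquotient of $L(\bP)\otimes L(\bF)$, so (i) gives the inequality $\leq$. Replacing $(\bP,\bF)$ by $(\bP\bF,\bF^{-1})$ gives the opposite one.

(iii) Put $L'=L(\bF^{-1})$ and $G=L(\bF)\otimes L'$, so that $X\otimes L'=V\otimes G$. By (\ref{headsoc}), the trivial module is a quotient of $G^\sharp$ and a submodule of $G^\flat$. Let $W=X^\sharp$ in the first case and $W=X^\flat$ in the second. We claim that $V$ is a subquotient of $W\otimes L'$.

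In the first case, $(V\otimes G)^\sharp$ is contained in both $W\otimes L'$ and $V\otimes G^\sharp$. Its image under $V\otimes G^\sharp\to V$ contains the top vector, hence is $V$.

In the second case, consider the pointed morphisms
\[
V\longrightarrow V\otimes G^\flat\twoheadleftarrow V\otimes G\twoheadrightarrow W\otimes L' .
\]
Under $\flat$ the two surjections become isomorphisms, and we get an injection $V=V^\flat\to(W\otimes L')^\flat$. This proves the claim.

Using (i) twice, we obtain
\[
\tchi(V)|_D\leq\tchi(W\otimes L')|_D=\tchi(W)|_D\leq\tchi(X)|_D=\tchi(V)|_D .\qedhere
\]
\end{proof}

Part (ii) can also be read off from the residue formulas of \cite{Ne1}. Limits of simple $q$-characters for negative $\ell$-weights appear in \cite{HJ,HL}.

\subsection{Construction of the $\Uqb$-modules}

Fix a rational $\ell$-weight $\bP$, with degree $\br$ and profile $u$. For $w\in\cW(\bP)$ define
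\begin{align*}
X_w&=S(w)\otimes L(\bP y^{-w}),& C_w&=X_w^\sharp,\\
X^\vee_w&=S^\op(w)\otimes L(\bP y^{-w}),& C^\vee_w&=(X_w^\vee)^\flat .
\end{align*}
These modules are pointed, of top $\ell$-weight $\bP$. We have $C_0=C_0^\vee=L(\bP)$.

\begin{lemme}\label{lemsys}
For $w\leq w'$ in $\cW(\bP)$ there are unique pointed morphisms $C_{w'}\to C_w$ and $C^\vee_w\to C^\vee_{w'}$. The first is surjective and the second is injective.
\end{lemme}

\begin{proof}
Only existence needs a proof. Let $G=S(w'-w)\otimes L(\bP y^{-w'})$, which has top $\ell$-weight $\bP y^{-w}$. Lemma \ref{lemR} gives a pointed morphism $X_{w'}\to S(w)\otimes G$. It maps $C_{w'}$ into $S(w)\otimes G^\sharp$. Composing with $G^\sharp\to L(\bP y^{-w})$, we obtain a pointed morphism
\begin{equation}\label{trans}
C_{w'}\longrightarrow S(w)\otimes G^\sharp\longrightarrow X_w ,
\end{equation}
whose image is $C_w$.

Now let $G'=S^\op(w'-w)\otimes L(\bP y^{-w'})$. By (\ref{headsoc}) and Lemma \ref{lemR} there are pointed morphisms
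\[
X^\vee_w\longrightarrow S^\op(w)\otimes G'^{\,\flat}\twoheadleftarrow S^\op(w)\otimes G'\longrightarrow X^\vee_{w'} .
\]
Under $\flat$ the middle one becomes an isomorphism, which gives $C^\vee_w\to C^\vee_{w'}$.
\end{proof}

By uniqueness, the $C_w$ form a projective system and the $C_w^\vee$ form an inductive system.

\begin{defi}
The \emph{standard} and \emph{costandard} modules of $\bP$ are the $\Uqb$-modules
\[
M(\bP)=\bigoplus_{\mu\in P_{\mathbb Q}}\ \varprojlim_{w\in\cW(\bP)}(C_w)_\mu,\qquad
M^\vee(\bP)=\varinjlim_{w\in\cW(\bP)}C^\vee_w .
\]
We give $M(\bP)$ the topology in which the kernels of the maps $M(\bP)\to C_w$ form a basis of neighbourhoods of $0$.
\end{defi}

The following proposition says that both systems stabilize on each $\ell$-weight space.

\begin{prop}\label{propkey}
Let $D\subset\Sigma$ be finite, let $w\in\cW(\bP)$ be adapted to $D$, and let $v\in\N^{(\widehat D)}$.
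\begin{enumerate}
\item[(i)] One has $C_w[v]=X_w[v]$. The dimensions of $C_w[v]$ and of $C_w^\vee[v]$ are both equal to the coefficient of $A^{-v}$ in $\chi^{\br}\chi^\infty_{\bP}$.
\item[(ii)] One has $[C_w:L(\bP A^{-v})]=[S(w):L(y^wA^{-v})]$. This number is $0$ unless $v\in\N^{(D)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bF=\bP y^{-w}$. It has degree $\br$, and $n_{\bF}(p)=(u-w)(p^+)-(u-w)(p)$ vanishes on $D$. So Lemma \ref{lemloc} applies. By Theorem \ref{thmNeg} and Lemma \ref{lemloc}(i), we have $\tchi(L(\bF))|_{\widehat D}=\chi^{\br}$. Since $\tchi(S(w))$ involves no $A_{i,0}$, formula (\ref{stab}) gives
\begin{equation}\label{charX}
\tchi(X_w)|_{\widehat D}=\chi^{\br}\cdot\tchi(S(w))|_D=(\chi^{\br}\chi^\infty_{\bP})|_{\widehat D}.
\end{equation}
For $v'\in\N^{(D)}$, Theorem \ref{thmNeg} and Lemma \ref{lemloc}(ii) give
\[
\tchi(L(\bP A^{-v'}))|_{\widehat D}=\chi^{\br}\cdot\tchi(L(y^wA^{-v'}))|_D .
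\]
Write (\ref{triang}) for the module $S(w)$ and the set $D$, and multiply by $\chi^{\br}$. The result is
\[
\tchi(X_w)|_{\widehat D}=\sum_{v'\in\N^{(D)}}[S(w):L(y^wA^{-v'})]\;A^{-v'}\,\tchi(L(\bP A^{-v'}))|_{\widehat D}.
\]
Compare this with (\ref{triang}) for $X_w$ and $\widehat D$. By uniqueness of the coefficients,
\begin{equation}\label{multX}
[X_w:L(\bP A^{-v'})]=[S(w):L(y^wA^{-v'})]\qquad\text{for all } v'\in\N^{(\widehat D)},
\end{equation}
where both sides vanish if $v'\notin\N^{(D)}$.

Now let $Z=X_w/C_w$, which is bounded by $\bP$. If $v'\in\N^{(D)}$, then $Z[v']=0$ by Theorem \ref{thmcyc} and Lemma \ref{lemloc}(iii), so $[Z:L(\bP A^{-v'})]=0$. For the other $v'\in\N^{(\widehat D)}$, this multiplicity vanishes by (\ref{multX}). Thus $\tchi(Z)|_{\widehat D}=0$ by (\ref{triang}). Together with (\ref{charX}) and (\ref{multX}), this proves all the assertions on $C_w$.

The module $X_w^\vee$ has the same $q$-character as $X_w$, hence the same multiplicities. The previous paragraph therefore applies with $Z$ the kernel of $X_w^\vee\to C_w^\vee$, and proves the assertion on $C_w^\vee$.
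\end{proof}

\begin{rem}\label{remneg}
If $\bP$ is negative, then so is $\bF$, and $L(\bF)$ is a subquotient of a tensor product of modules $F_p$, $L_p^-$ and $L([\omega])$. Hence no $A_{i,0}$ occurs in $\tchi(X_w)$, and $\chi^{\br}=1$. In this case the proof can be run with $D$ in place of $\widehat D$, without Theorem \ref{thmNeg}.
\end{rem}

\begin{theo}\label{thmM}
Let $\bP$ be a rational $\ell$-weight of degree $\br$.
\begin{enumerate}
\item[(i)] The modules $M(\bP)$ and $M^\vee(\bP)$ have finite-dimensional $\ell$-weight spaces, and
\[
\chi_q(M(\bP))=\chi_q(M^\vee(\bP))=[\bP]\,\chi^{\br}\,\chi^\infty_{\bP}.
\]
If $\bP$ is negative, this is $[\bP]\chi^\infty_{\bP}$.
\item[(ii)] Each weight space of $M(\bP)$ is the direct product of the $\ell$-weight spaces it contains. The module $M(\bP)$ is topologically generated by a highest $\ell$-weight vector. It has a largest proper closed submodule, and the quotient by it is $L(\bP)$.
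\item[(iii)] The module $M^\vee(\bP)$ is the direct sum of its $\ell$-weight spaces. It has a smallest non-zero submodule, which is $L(\bP)$.
\item[(iv)] If $\bP=y^w$ with $w\in\N^{(\Sigma)}$, then $M(\bP)=S(w)$ and $M^\vee(\bP)=S^\op(w)$.
\end{enumerate}
\end{theo}

\begin{proof}
Fix $v\in\N^{(\widehat\Sigma)}$ and put $D=\supp(v)\cap\Sigma$. Let $w\leq w'$ be adapted to $D$. By Proposition \ref{propkey}, the surjection $C_{w'}[v]\to C_w[v]$ and the injection $C^\vee_w[v]\to C^\vee_{w'}[v]$ are bijective. So the spaces $M[v]=\varprojlim C_w[v]$ and $M^\vee[v]=\varinjlim C^\vee_w[v]$ have the finite dimension required by (i), and they consist of vectors of $\ell$-weight $\bP A^{-v}$.

Conversely, an $\ell$-weight vector of $M(\bP)$ projects into the corresponding $\ell$-weight space of each $C_w$, so it lies in some $M[v]$. Also $M^\vee(\bP)=\bigoplus_vM^\vee[v]$. This proves (i).

Each $(C_w)_\mu$ is the product of the $C_w[v]$ of weight $\mu$, and projective limits commute with products. This is the first assertion of (ii). The top vectors of the $C_w$ define a vector $\xi\in M(\bP)$, which spans its weight space. The submodule $\Uqb\xi$ maps onto every $C_w$, so it is dense. Hence a proper closed submodule does not contain $\xi$, and so it lies in the kernel of $M(\bP)\to C_0=L(\bP)$. This kernel is closed, which proves (ii).

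A non-zero submodule of $M^\vee(\bP)$ meets some $C_w^\vee$ non-trivially, so it contains $C_0^\vee=L(\bP)$. This proves (iii). In (iv), $w$ is the largest element of $\cW(\bP)$, and Theorem \ref{thmcyc} applies.
\end{proof}

\subsection{The infinite tensor product}

Let $\bP$ be negative, with profile $u$. We assume that $u$ has infinite support; otherwise the sequence below is finite and the same statements hold.

Choose a representative $c$ of each class in $\CC^\times/q^{\Z}$, and say that $V_{i,cq^k}$ has height $k$. Take $u(p)$ copies of $F_p$ for each $p$. By Section \ref{secconj}, only finitely many of these modules have height above a given bound. So we can list them as $F_{p_1},F_{p_2},\dots$ by non-increasing height. Put
\[
t_n=\varepsilon_{p_1}+\dots+\varepsilon_{p_n},\qquad S(t_n)=F_{p_1}\otimes\cdots\otimes F_{p_n}.
\]
These products are in standard order, and $(t_n)$ is cofinal in $\cW(\bP)$.

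For $w\in\cW(\bP)$, let $\overline S(w)=S(w)\otimes\xi\subset X_w$. By Lemma \ref{lemtop} it is a $\Uqbp$-submodule. It is isomorphic to $S(w)$ over $\Uqb^+$, while the action of $\phi_i(z)$ is multiplied by the $i$-th component of $\bP y^{-w}$. By the same lemma, the injections
\[
\overline S(t_n)\to\overline S(t_{n+1}),\qquad x\otimes\xi\mapsto x\otimes\xi\otimes\xi,
\]
are $\Uqbp$-linear. Their inductive limit is a $\Uqbp$-module
\[
T_{\bP}=F_{p_1}\otimes F_{p_2}\otimes F_{p_3}\otimes\cdots
\]
with $q$-character $[\bP]\chi^\infty_{\bP}$. For $\slh$, this construction is due to Bittmann \cite[Section 3.1]{Bi}.

\begin{theo}\label{thmT}
The sum of the $\ell$-weight spaces of $M(\bP)$ is a $\Uqbp$-submodule isomorphic to $T_{\bP}$. In particular, it contains every initial segment $F_{p_1}\otimes\cdots\otimes F_{p_n}$ as a $\Uqb^+$-submodule, and it is the increasing union of these submodules.
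\end{theo}

\begin{proof}
Fix $n$. Choose a finite set $D\subset\Sigma$ such that $S(t_n)$ is the sum of the $S(t_n)[v]$ with $v\in\N^{(D)}$. For $k$ large, $t_k$ is adapted to $D$. By Proposition \ref{propkey}(i), the injection $\overline S(t_n)\to\overline S(t_k)\subset X_{t_k}$ then has its image in $C_{t_k}$.

These injections are compatible with the maps $C_{t_l}\to C_{t_k}$ for $l\geq k$. Indeed $S(t_l)=S(t_k)\otimes S(t_l-t_k)$, so the first arrow of (\ref{trans}) is an inclusion. The second arrow sends $x\otimes\xi$ to $x\otimes\xi$ for all $x\in S(t_k)$.

We thus obtain $\Uqbp$-linear injections $\overline S(t_n)\to M(\bP)$, compatible as $n$ varies. They define an injection of $T_{\bP}$ into the sum of the $\ell$-weight spaces of $M(\bP)$. It is onto this sum, because the two $q$-characters agree by Theorem \ref{thmM}(i).
\end{proof}

So the action of $\Uqbp$ on $T_{\bP}$ extends to $\Uqb$ once each weight space is completed. This completion takes the place of the induction used in \cite[Section 3.2]{Bi}.

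\subsection{Proof of the conjecture}

Theorems \ref{thmM} and \ref{thmT} establish the conjecture for initial segments, which is the form proved in \cite{Bi} for $\slh$. We now prove it exactly as stated in Section \ref{secconj}.

\begin{theo}\label{thmconj}
Bittmann's conjecture holds for every untwisted $\mathfrak g$, every negative $\bP$ and every expression (\ref{neg}). Moreover, the module can be chosen to be a direct sum of objects of $\cO$.
\end{theo}

\begin{proof}
If $s=0$, take $X_{w_0}$ and apply Lemma \ref{lemtop}. Suppose $s\geq1$. For $N\geq0$, the module
\[
G_N=S(w_{N+1}-w_N)\otimes L(\bF_{N+1})
\]
is pointed, of top $\ell$-weight $\bF_N$. Define an object of $\cO$ by
\[
E_N=\ker\big(G_N^\sharp\to L(\bF_N)\big)\oplus G_N/G_N^\sharp .
\]
Then $\chi_q(E_N)=\chi_q(G_N)-\chi_q(L(\bF_N))$, and therefore
\begin{equation}\label{tele}
\chi_q(S_N\otimes E_N)=\chi_q(X_{w_{N+1}})-\chi_q(X_{w_N}).
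\end{equation}

Let us check that $E_N\neq0$. For a pointed module $V$, let $c(V)$ be the sum of the coefficients of the monomials of degree one in $\tchi(V)$. It is additive under tensor products. Theorem \ref{thmknown} and (\ref{bound}) give
\[
c(G_N)=s+c(L(\bF_{N+1})),\qquad c(L(\bF_N))\leq s .
\]
For $i=j_1$, the $i$-th component of $\bF_{N+1}$ is not constant. So $\phi^+_{i,r}\xi\neq0$ in $L(\bF_{N+1})$ for some $r\geq1$, and $x^-_{i,r}\xi\neq0$ by (\ref{rel}). Thus $c(L(\bF_{N+1}))\geq1$. Hence $c(G_N)>c(L(\bF_N))$ and $E_N\neq0$.

Now put
\[
M'=X_{w_0}\oplus\bigoplus_{N\geq0}S_N\otimes E_N .
\]
This $\Uqb$-module is the sum of its $\ell$-weight spaces. By (\ref{tele}), the $q$-characters of the partial sums are the $\chi_q(X_{w_N})$. By Proposition \ref{propkey}(i) and Remark \ref{remneg}, each of their coefficients is eventually equal to that of $[\bP]\chi^\infty_{\bP}$. This is property (a).

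Since $E_N$ is a non-zero object of $\cO$, it has a maximal weight. The corresponding weight space contains a joint eigenvector $\eta_N$ of the $\phi^+_{i,m}$. By Lemma \ref{lemtop}, $S_N\otimes\eta_N$ is a $\Uqb^+$-submodule of $M'$ isomorphic to $S_N$. This is property (b).
\end{proof}

\begin{rem}
A remark in \cite[Section 2.3]{Bi} states that, for some $\bP$, no solution of the conjecture is the sum of its $\ell$-weight spaces. The argument given for it identifies this sum with the infinite tensor product. Theorem \ref{thmconj} shows that (a) and (b) alone do not force this identification.
\end{rem}

\begin{rem}
The copies of the $S_N$ in $M'$ are not nested, unlike the initial segments in Theorem \ref{thmT}. In fact, for a general $\bP$, no module satisfying (a) contains all the $\overline S(w_N)$ as $\Uqbp$-submodules.

To see this, take $\mathfrak g=\slh$, $\bP=Y_{1,q^{-5}}\bP_{1,1}^{-1}$ and $p=(1,q^{-4})$. In such a module, the space of $\ell$-weight $\bP A_p^{-1}$ has dimension $2$, so it would be $\overline S(w_4)[\varepsilon_p]$. The space $S_4[\varepsilon_p]$ is a direct summand of the span of the $x^-_{1,m}\xi$, $m\geq1$. By (\ref{rel}) it is cyclic under $h_{1,1}$, so it contains a single eigenline. By (\ref{bound}), $\dim L(y^{w_4})[\varepsilon_p]\leq1$. The eigenline therefore lies in the kernel of $S_4\to L(y^{w_4})$, and all the $x^+_{1,m}$ kill it. But $\overline S(w_1)[\varepsilon_p]$ is an eigenline not killed by all the $x^+_{1,m}$, because $S_1=V_{1,q^{-1}}\otimes V_{1,q^{-5}}$ is simple. This is a contradiction.

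We do not know whether $M(\bP)$ always contains the $S_N$ merely as $\Uqb^+$-modules.
\end{rem}

\section{Decomposition into simple $q$-characters}\label{secdec}

\subsection{Partial order and multiplicities}

As in \cite[Section 4.1]{Bi}, we write $\bP'\leq\bP$ if $\bP'=\bP A^{-v}$ with $v\in\N^{(\Sigma)}$. The intervals of this order are finite.

For a simple module $L$, the multiplicity $[C_w:L]$ is a non-decreasing function of $w$. We set
\[
[M(\bP):L]=\sup_{w\in\cW(\bP)}[C_w:L].
\]
Equivalently, this is the supremum of the multiplicities of $L$ in the quotients of $M(\bP)$ by open submodules.

\subsection{The decomposition formula}

\begin{theo}\label{thmdec}
For every rational $\ell$-weight $\bP$,
\begin{equation}\label{dec}
\chi_q(M(\bP))=\chi_q(L(\bP))+\sum_{\bP'<\bP}P_{\bP',\bP}\,\chi_q(L(\bP')),
\end{equation}
where $P_{\bP',\bP}=[M(\bP):L(\bP')]$ is a non-negative integer. If $\bP'=\bP A^{-v}$ with $v\in\N^{(\Sigma)}$, then
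\begin{equation}\label{fin}
P_{\bP',\bP}=[S(w):L(y^wA^{-v})]
\end{equation}
for every $w\in\cW(\bP)$ adapted to $\supp(v)$. If $\bP$ is negative, so is every $\bP'$ with $P_{\bP',\bP}\neq0$.
\end{theo}

For instance, one may take for $w$ the restriction of $u_{\bP}$ to the finite set $\{p,p^+\mid v(p)\neq0\}$.

\begin{proof}
Let $v\in\N^{(\widehat\Sigma)}$ and $D=\supp(v)\cap\Sigma$. By Proposition \ref{propkey}(i), the series $\tchi(C_w)|_{\widehat D}$ is the same for all $w$ adapted to $D$. By uniqueness of the coefficients in (\ref{triang}), so is $[C_w:L(\bP A^{-v})]$. This common value is therefore $[M(\bP):L(\bP A^{-v})]$. By Proposition \ref{propkey}(ii), it vanishes unless $v\in\N^{(\Sigma)}$, and is then given by (\ref{fin}). It is $1$ for $v=0$.

Now apply (\ref{triang}) to $C_w$ and $\widehat D$, and use Theorem \ref{thmM}(i). This shows that $[\bP A^{-v}]$ has the same coefficient on both sides of (\ref{dec}). Since $v$ is arbitrary, (\ref{dec}) follows.

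Finally, suppose $P_{\bP',\bP}\neq0$. Then $L(y^wA^{-v})$ is a constituent of $S(w)$, so $y^wA^{-v}$ is a dominant monomial. If $\bP$ is negative, then so is $\bP y^{-w}$, and hence so is $\bP'=(y^wA^{-v})(\bP y^{-w})$.
\end{proof}

For $\slh$ and $L(\bP)$ in $\cO^-_{\Z}$, the existence of an expansion with non-negative coefficients is \cite[Theorem 4.2.1 and Corollary 4.3.1]{Bi}.

\subsection{Kazhdan--Lusztig type formulas}

We use two results on the finite-dimensional numbers in (\ref{fin}).
\begin{itemize}
\item In simply laced types, let $\mathfrak M_0^{\bullet\,\mathrm{reg}}(v,w)$ be the stratum indexed by $y^wA^{-v}$ in the affine graded quiver variety attached to $y^w$. Then $[S(w):L(y^wA^{-v})]$ is the total dimension of the stalk at $0$ of its intersection cohomology complex, and is $0$ if the stratum is empty (\cite[Section 14.3]{Na1}, \cite[Section 8]{Na2}).
\item In types $ADE$ \cite{Na2}, $B$ \cite{FHOO} and $C$ \cite{FQ}, the $(q,t)$-characters of simple modules defined by the Kazhdan--Lusztig algorithm of \cite{Na2,H1} specialize to their $q$-characters at $t=1$. So the same numbers are the values at $t=1$ of the polynomials produced by this algorithm.
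\end{itemize}

\begin{cor}\label{corKL}
Let $\bP$ be a rational $\ell$-weight of degree $\br$.
\begin{enumerate}
\item[(i)] If $\mathfrak g$ is simply laced, then with $v$ and $w$ as in (\ref{fin}),
\[
P_{\bP A^{-v},\bP}=\sum_k\dim\mathcal H^k_0\Big(IC\big(\mathfrak M_0^{\bullet\,\mathrm{reg}}(v,w)\big)\Big).
\]
\item[(ii)] In every type, the matrix $(P_{\bP',\bP})$ has a unitriangular inverse $(Q_{\bP',\bP})$ with integer entries, and
\[
\chi_q(L(\bP))=\chi^{\br}\sum_{\bP'\leq\bP}Q_{\bP',\bP}\,[\bP']\prod_{p\in\Sigma}\tchi(F_p)^{u_{\bP'}(p)} .
\]
Each $\ell$-weight occurs in only finitely many terms of this sum.
\item[(iii)] In every type other than $F_4$ and $G_2$, each $P_{\bP',\bP}$ and each $Q_{\bP',\bP}$ is computed in finitely many steps by the Kazhdan--Lusztig algorithm.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from (\ref{fin}). A unitriangular integer matrix on a partially ordered set with finite intervals has a unitriangular integer inverse, and each entry of the inverse depends only on the corresponding interval. An $\ell$-weight $\bP A^{-v}$ can occur in $M(\bP A^{-v'})$ or in $L(\bP A^{-v'})$ only if $v'\leq v$. So (\ref{dec}) can be inverted coefficient by coefficient. All $\bP'\leq\bP$ have degree $\br$, and Theorem \ref{thmM}(i) gives (ii). Part (iii) follows from (\ref{fin}) and the finiteness of the intervals.
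\end{proof}

In simply laced types, part (i) gives the interpretation as dimensions asked for at the end of \cite{Bi}. In types $F_4$ and $G_2$, part (iii) would follow from the finite-dimensional conjecture \cite[Conjecture 7.3]{H1}, which we do not address.

\begin{rem}
By \cite[Theorem 1.1]{HN}, the quotient $\chi_q(L(\bP))/\chi^{\br}$ is the $q$-character of the simple module of highest $\ell$-weight $\bP$ over the corresponding shifted quantum affine algebra. Dividing (\ref{dec}) by $\chi^{\br}$ therefore decomposes $[\bP]\chi^\infty_{\bP}$ into simple $q$-characters of that algebra, with the same coefficients $P_{\bP',\bP}$.
\end{rem}

\end{document}
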